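\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\mms}{\mathsf{M}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}_0}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rme}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\TCD}{\mathrm{TCD}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Reach}{\mathrm{Reach}}
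\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\begin{document}

\title[Hawking's theorem under $L^q$-curvature bounds]{Hawking's singularity theorem under $L^q$-bounds on the timelike Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hawking's singularity theorem for metric measure spacetimes whose timelike Ricci curvature has a small negative part in $L^q$, where $q>N/2$ and $N$ bounds the dimension. No constant depends on a pointwise curvature bound. The conclusion bounds the length of all timelike curves leaving the initial slice, whereas the $L^1$-theorem of Braun--McCann only provides one normal geodesic which stops maximizing. We show the hypotheses of the latter are compatible with geodesic completeness.

For smooth spacetimes with a compact Cauchy hypersurface, Hawking's bound holds up to an error which is linear in the $L^q$-norm, with constants depending only on the initial data. If the slice also contracts along all of its tangent hyperplanes, we find the optimal curvature threshold per unit area for incompleteness. The range $q>N/2$ and the linear rate are sharp.
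\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Outline}
Let $V$ be a spacelike Cauchy hypersurface with mean curvature at most $-\beta<0$ in an $N$-dimensional spacetime. If $\Ric\geq0$ in all timelike directions, Hawking's theorem \cite{hawking} states the time separation $\tau_V$ from $V$ never exceeds $(N-1)/\beta$. Cavalletti--Mondino \cite{cm} extended this to their synthetic setting. We ask what remains true if
\begin{align*}
\Ric\geq k\quad\textnormal{in all timelike directions}
\end{align*}
for a function $k$ whose negative part $k_-$ is only small in a volume integral.

The closest earlier result is due to Braun--McCann \cite[Thm.~1.3]{bm}. It extends a smooth theorem of Graf--Kontou--Ohanyan--Schinnerl \cite{gkos} to spaces with the variable timelike curvature-dimension condition $\TCD_p^e(k,N)$. Let $\meas$ be the reference measure, $\hh$ the surface measure of $V$, and $V^{0,T}:=\{0<\tau_V<T\}$. They assume $k\geq K$ for a constant $K<0$ and
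\begin{align}\label{Eq:BM}
\hh[V]^{-1}\int_{V^{0,T}}k_-\d\meas<\Big[\frac{\sinh(\sqrt{-K/(N-1)}\,\delta)}{\sinh(\sqrt{-K/(N-1)}\,(T+\delta))}\Big]^{N-1}\Big[\beta-\frac{N-1}{T}\Big].
\end{align}
They conclude some normal geodesic ceases to maximize $\tau_V$ before time $T+\delta$. This leaves three questions.
\begin{itemize}
\item \textbf{Hypothesis.} The threshold in \eqref{Eq:BM} decays exponentially in $\sqrt{-K}$. Can the pointwise bound be dropped?
\item \textbf{Conclusion.} The geodesic in question may simply pass through a cut point. Does an integral bound force an actual singularity?
\item \textbf{Constant.} What is the optimal threshold?
\end{itemize}

On Riemannian manifolds, comparison geometry with $k_-\in L^q$ and $q>N/2$ goes back to Gallot \cite{gallot} and Petersen--Wei \cite{pw}, and diameter bounds were shown by Petersen--Sprouse \cite{ps} and Aubry \cite{aubry}. Yun \cite{yun} studied volume comparison for Lorentzian warped products under such bounds. Recently, Braun--S\'alamo Candal \cite{bs} obtained Lorentzian diameter estimates of Petersen--Sprouse--Aubry type. These concern positive curvature instead of a contracting slice, and \cite[Thm.~1.2]{bs} asks the mean of the curvature deficit to be small on \emph{every} precompact open set. The low regularity Hawking theorems of \cite{cghks,krsv} assume a constant lower Ricci bound in a weak sense. For bounds along individual geodesics instead of volume integrals, see Fewster--Galloway \cite{fg}.

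\subsection*{Results}
Throughout, $N>1$ and $q>\max\{1,N/2\}$. We abbreviate
\begin{align}\label{Eq:Gamma}
n:=N-1,\qquad \Gamma:=\Big[\frac{q}{2q-1}\Big]^q\,\Big[\frac{2q-N}{(N-1)(q-1)}\Big]^{q-1}.
\end{align}

\subsubsection*{Metric measure spacetimes}
Our setting is that of \cite[Thm.~1.3]{bm} without the bound $k\geq K$; see Hypothesis~\ref{Hyp:Synth}. Given $y\in I^+(V)$ and $\varepsilon>0$, we define the \emph{tube}
\begin{align*}
E_\varepsilon(y):=\{z\in I^+(V)\cap I^-(y):\tau_V(z)+l(z,y)>\tau_V(y)-\varepsilon\},
\end{align*}
where $l$ is the time separation. It is the open set swept out by the timelike curves from $V$ to $y$ which maximize up to an error less than $\varepsilon$.

\begin{theorem}[Synthetic Hawking singularity theorem]\label{Th:Main}
Let $(\mms,l,\meas)$ be a proper, timelike $p$-essentially nonbranching $\TCD_p^e(k,N)$ space with $\meas$ of full support. Let $V$ be an achronal, future timelike complete Borel set with $\meas[V]=0$ and forward mean curvature at most $-\beta<0$. Then every $y\in I^+(V)$ and every $\varepsilon>0$ satisfy
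\begin{align}\label{Eq:Main}
\tau_V(y)\leq\frac{N-1}{\beta}+(N+1)\,\varepsilon+C\,\tau_V(y)^3\,\Big[\frac{1}{\meas[E_\varepsilon(y)]}\int_{E_\varepsilon(y)}k_-^q\d\meas\Big]^{1/q},
\end{align}
where $C$ depends only on $N$ and $q$.
\end{theorem}

For $k\geq0$, sending $\varepsilon\to0$ recovers Hawking's sharp bound. In general, \eqref{Eq:Main} is used for one fixed $\varepsilon$, chosen in terms of $N$, $\beta$, and the desired bound $T$. For instance, $\tau_V<T$ holds everywhere once $\int_{V^{0,T}}k_-^q\d\meas$ is small compared with the volume of small past cones near $V$ (Corollary~\ref{Cor:Sing}).

The conclusion of \cite{bm} holds in the following quantitative form. Here, $\Reach_T$ is the set of normal geodesics which maximize up to time $T$.

\begin{theorem}[Area of long rays]\label{Th:Reach}
In the setting of Theorem~\ref{Th:Main}, for every $T\in(n/\beta,\infty]$,
\begin{align*}
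\Gamma\,\beta^{q-1}\Big[\beta-\frac{N-1}{T}\Big]^q\,\hh[\Reach_T]\leq\int_{V^{0,T}}k_-^q\d\meas.
\end{align*}
\end{theorem}

If $k\geq K$, the same computation gives \cite[Thm.~1.3]{bm} itself with a strictly larger threshold, which decays only polynomially in $-K$ (Proposition~\ref{Pr:L1}).

\subsubsection*{Smooth spacetimes}
In the next two results, $(\mms,g)$ is a smooth spacetime of dimension $N$ with volume $\meas$ and a smooth spacelike Cauchy hypersurface $V$. The latter has induced metric $g_V$, area measure $\hh$, second fundamental form $A$, and mean curvature $H=\tr A$. We assume $\Ric\geq k$ in all timelike directions for a lower semicontinuous $k\colon\mms\to\R$.

\begin{theorem}[Stability of Hawking's bound]\label{Th:Data}
Assume $N\geq3$, $V$ is compact, and $H\leq-\beta<0$. There are $\varepsilon_0,C>0$, depending only on $q$, $\beta$, $(V,g_V)$, and a lower bound for $A$, such that if $\kappa:=\Vert k_-\Vert_{L^q(V^{0,2n/\beta})}\leq\varepsilon_0$, then
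\begin{align*}
\sup_{I^+(V)}\tau_V\leq\frac{N-1}{\beta}+C\,\kappa.
\end{align*}
In particular, every future inextendible timelike geodesic is future incomplete.
\end{theorem}

One would like incompleteness to follow from a universal threshold per unit area, as in \eqref{Eq:BM}. This is false in general by Theorem~\ref{Th:Optimal} below, but it holds under one more condition on the initial data. We call $\ell(x):=\sup_{y\in\mms}l(x,y)$ the \emph{lifespan} of $x$.

\begin{theorem}[Sharp threshold for incompleteness]\label{Th:Life}
Let $N\geq4$ and $\beta>0$. Assume $H\leq-\beta$, and $\tr_PA\leq-\beta/2$ for every hyperplane $P$ in every tangent space of $V$. Then for every $T\in(n/\beta,\infty]$,
\begin{align*}
\Gamma\,\beta^{q-1}\Big[\beta-\frac{N-1}{T}\Big]^q\,\hh\big[\{x\in V:\ell(x)\geq T\}\big]\leq\int_{I^+(V)}k_-^q\d\meas.
\end{align*}
In particular, $\mms$ is future timelike geodesically incomplete provided
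\begin{align*}
\int_{I^+(V)}k_-^q\d\meas<\Gamma\,\beta^{2q-1}\,\hh[V].
\end{align*}
\end{theorem}

For umbilic $V$, the second condition follows from the first. If $V$ is compact and $\tr_PA<0$ for every $P$, both hold for some $\beta>0$.

\subsubsection*{Optimality}

\begin{theorem}[Examples]\label{Th:Optimal}
The following statements are certified by smooth spacetimes of dimension $N$ with a compact Cauchy hypersurface $V$.
\begin{enumerate}
\item \textnormal{\textbf{Constant and rate.}} For $N\geq3$, the constant $\Gamma$ in Theorems \ref{Th:Reach} and \ref{Th:Life} cannot be increased. The linear dependence on the $L^q$-norm in Theorems \ref{Th:Main} and \ref{Th:Data} cannot be improved.
\item \textnormal{\textbf{Exponent.}} For $N\geq3$ and $1\leq q\leq N/2$, there are future complete spacetimes, all isometric near $V$, with $H=-n$ and arbitrarily small $\Vert k_-\Vert_{L^q(I^+(V))}$. All four theorems above fail for such $q$, whatever the constants.
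\item \textnormal{\textbf{Normalization.}} For $N=2$ and every $N\geq4$, there is a sequence of future causally geodesically complete spacetimes with $H=-1$, $\tr_PA\leq0$ for every $P$, and $k\geq K$ for a fixed $K<0$, such that $\hh[V]\to\infty$ while
\begin{align*}
\int_{I^+(V)}k_-^q\d\meas\qquad\textnormal{and}\qquad\int_{V^{0,T}}k_-\d\meas
\end{align*}
stay bounded for every $q>1$ and every $T<\infty$.
\end{enumerate}
\end{theorem}

By (iii), the hypothesis \eqref{Eq:BM} does not imply incompleteness, and neither does any other threshold per unit area that involves only the mean curvature. The constant $\Gamma$ is optimal for $T=\infty$, and the power of $\beta-n/T$ is optimal as $T\to n/\beta$. We do not determine the best constant for each fixed finite $T$.

\subsection*{Motivation of Theorem~\ref{Th:Main}}
A volume integral says nothing about the single maximizer from $V$ to $y$, so we work with the tube around it. Its defining function is a Lorentzian version of the excess of Abresch--Gromoll \cite{ag}. The tube is foliated both by initial segments of rays leaving $V$ and by final segments of rays arriving at $y$.

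Suppose $k\geq0$ and set $T:=\tau_V(y)$. Along the first foliation, focusing forces the mean of $\tau_V$ over the tube to be at most $n/(\beta(N+1))$. Along the second, the mean of $l(\cdot,y)$ is at most $NT/(N+1)$. The sum of these functions exceeds $T-\varepsilon$, whence $T\leq n/\beta+(N+1)\,\varepsilon$. Unlike the classical argument along one geodesic, both barycenter estimates are stable under $L^q$-perturbations of the curvature.

\subsection*{Organization}
Section~\ref{Sec:Needles} contains the one-dimensional estimates. In Section~\ref{Sec:Synth}, we combine them with localization to prove Theorems \ref{Th:Main} and \ref{Th:Reach}. Theorems \ref{Th:Data} and \ref{Th:Life} are derived in Section~\ref{Sec:Smooth} from an elliptic inequality on $V$. Section~\ref{Sec:Examples} proves Theorem~\ref{Th:Optimal}.

\section{One-dimensional estimates}\label{Sec:Needles}

In this section, all constants $C,C_1,C_2$ depend only on $N$ and $q$.

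\subsection{Focusing along needles}

\begin{definition}[Needle]
Let $k$ be a Borel function on an open interval which is locally bounded from below. A positive function $h$ on this interval is a \emph{needle} if $\log h$ is locally semiconcave and its \emph{contraction} $\lambda:=-(\log h)'$ satisfies
\begin{align}\label{Eq:Riccati}
\lambda'\geq\frac{\lambda^2}{n}+k\quad\textnormal{a.e.}
\end{align}
\end{definition}

We evaluate $\lambda$ only at \emph{regular} points, i.e.~outside the countable set where $h$ is not differentiable. Needles are stable under restriction and under reflection of the interval.

The next lemma refines the mean curvature estimates of Gallot \cite{gallot}, Petersen--Wei \cite{pw}, and Aubry \cite{aubry}. Aubry differentiates a quantity of the form $(\lambda-\sigma)_+^{2q-1}h$. Trading $q-1$ of these factors for $\lambda$ leads to the linear rates in our results.

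\begin{lemma}[Focusing]\label{Le:Focusing}
Let $h$ be a needle, $s<t$ regular points, $S\in(t,\infty]$, and $\sigma(r):=n/(S-r)$. Set $F:=\lambda^{q-1}(\lambda-\sigma)_+^q\,h$, which is read as zero where $\lambda\leq\sigma$. Then
\begin{align*}
\Gamma\,\big[F(s)-F(t)\big]\leq\int_s^tk_-^q\,h\d r.
\end{align*}
\end{lemma}

\begin{proof}
On $[s,t]$, the function $\lambda$ is bounded and becomes nondecreasing after adding a linear function. The same then holds for $F$, which depends on $(r,\lambda)$ in a locally Lipschitz way and is nondecreasing in $\lambda$. Hence $F(t)-F(s)\geq\int_s^tF'\d r$.

We have $F'=0$ a.e.~on $\{F=0\}$. Elsewhere, $\psi:=\lambda-\sigma$ lies in $(0,\lambda]$. Since $\sigma'=\sigma^2/n$, \eqref{Eq:Riccati} gives $\psi'\geq\psi\,(\lambda+\sigma)/n-k_-$ a.e. Therefore,
\begin{align*}
\frac{F'}{h}&\geq q\,(\lambda\psi)^{q-1}\Big[\frac{\psi\,(\lambda+\sigma)}{n}-k_-\Big]+(q-1)\,\lambda^{q-2}\psi^q\Big[\frac{\lambda^2}{n}-k_-\Big]-(\lambda\psi)^q\\
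&\geq\frac{2q-N}{n}\,(\lambda\psi)^q-(2q-1)\,k_-\,(\lambda\psi)^{q-1}.
\end{align*}
The minimum of the last expression over $\lambda\psi\geq0$ is $-k_-^q/\Gamma$.
\end{proof}

\begin{corollary}[Pointwise consequences]\label{Cor:Pointwise}
Let $h$ be a needle on $(0,L)$ with a finite limit $h(0)$ at $0$. Set $I:=\int_0^Lk_-^q\,h\d t$ and $\theta:=-\lambda$.
\begin{enumerate}
\item Assume $\lambda(0+)\geq\beta>0$. If $S\in(n/\beta,\infty)$ satisfies
\begin{align}\label{Eq:Small}
I<\Gamma\,\beta^{q-1}(\beta-n/S)^q\,h(0),
\end{align}
then $L<S$, and $\lambda(t)>n/(S-t)$ at every regular $t$.
\item If $\lambda(0+)>0$, then $\Gamma\,\theta_+^{2q-1}h\leq I$ at every regular point.
\item In any case, $\Gamma\,\theta(t)^{q-1}(\theta(t)-n/t)_+^q\,h(t)\leq I$ at every regular $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\lambda(t)\leq n/(S-t)$ for some regular $t<\min\{L,S\}$, then $F(t)=0$, and sending $s\to0$ in Lemma~\ref{Le:Focusing} contradicts \eqref{Eq:Small}. As $\lambda$ is locally bounded, this also forces $L\leq S$. Since \eqref{Eq:Small} persists for slightly smaller $S$, we get $L<S$, which shows (i).

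Reflection turns $\lambda$ into $\theta$. For (ii), apply Lemma~\ref{Le:Focusing} to the reflected needle with $\sigma=0$, noting $\theta<0$ near $0$. For (iii), apply it with $\sigma(r)=n/(r-s_0)$, where $0<s_0<t$. Then $\theta\leq\sigma$ immediately to the right of $s_0$, and we let $s_0\to0$.
\end{proof}

\subsection{Barycenters}

\begin{proposition}[Barycenter estimates]\label{Pr:Bary}
Let $h$ be a needle on $(0,L)$ with a finite limit at $0$, and let $L\leq T<\infty$. Assume $M:=\int_0^Lh\d t$ and $I:=\int_0^Lk_-^q\,h\d t$ are finite. Then
\begin{align}\label{Eq:Bary1}
\int_0^Lt\,h\d t\leq\frac{N\,T}{N+1}\,M+C\,T^3\,I^{1/q}M^{1-1/q}.
\end{align}
If in addition $\lambda(0+)\geq\beta>0$ and $T\geq n/\beta$, then
\begin{align}\label{Eq:Bary2}
\int_0^Lt\,h\d t\leq\frac{n}{\beta\,(N+1)}\,M+C\,T^3\,I^{1/q}M^{1-1/q}.
\end{align}
\end{proposition}

\begin{proof}
Given $S\geq L$, set $\chi(t):=t\,(S-t)$. Since $\chi h$ is nonnegative, locally Lipschitz, and tends to zero at $0$, we have
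\begin{align}\label{Eq:Test}
\liminf_{a\to0,\,b\to L}\int_a^b(S-2t-\chi\lambda)\,h\d t=\liminf_{a\to0,\,b\to L}\big[\chi h\big]_a^b\geq0.
\end{align}

To show \eqref{Eq:Bary1}, take $S=T$ and $\psi:=(-\lambda-n/t)_+$. Then $-\chi\lambda\leq n\,(T-t)+T\,t\,\psi$, so \eqref{Eq:Test} yields
\begin{align*}
(N+1)\int_0^Lt\,h\d t\leq N\,T\,M+T\int_0^Lt\,\psi\,h\d t.
\end{align*}
Corollary~\ref{Cor:Pointwise}(iii) implies $(t\psi)^q\,h\leq C\,t^{2q-1}I$. By H\"older's inequality, the last integral is thus at most $C\,T^2I^{1/q}M^{1-1/q}$.

We turn to \eqref{Eq:Bary2}. Set $\xi:=T^2(I/M)^{1/q}$, so the error term equals $C\,T\xi M$. The left-hand side is at most $TM$, hence we may assume $\xi$ is smaller than any given constant depending on $N$ and $q$. By Corollary~\ref{Cor:Pointwise}(ii), the derivative of $h^{1/(2q-1)}$ is at most $C\,I^{1/(2q-1)}$. Thus $h\leq C_1\,[h(0)+T^{2q-1}I]$, and
\begin{align*}
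M\leq C_1\,\big[T\,h(0)+\xi^qM\big].
\end{align*}
For small $\xi$, this gives $M\leq2C_1T\,h(0)$; in particular, $h(0)>0$. Using $T\geq n/\beta$,
\begin{align*}
I=\xi^q\,T^{-2q}M\leq2C_1\,\xi^q\,T^{1-2q}\,h(0)\leq\Gamma\,(C_2\,\xi)^q\,\beta^{2q-1}\,h(0).
\end{align*}
Let $C_2\,\xi<\eta\leq1/2$ and $S:=n/(\beta(1-\eta))$. Then $\beta-n/S=\eta\beta$, so \eqref{Eq:Small} holds. By Corollary~\ref{Cor:Pointwise}(i), $L<S$ and $\chi\lambda\geq n\,t$. Now \eqref{Eq:Test} entails
\begin{align*}
(N+1)\int_0^Lt\,h\d t\leq S\,M\leq\Big[\frac{n}{\beta}+2\,T\eta\Big]M.
\end{align*}
It remains to send $\eta\to C_2\,\xi$.
\end{proof}

\section{Metric measure spacetimes}\label{Sec:Synth}

\subsection{Framework}
We use the terminology of \cite{bm}. In particular, a metric measure spacetime $(\mms,l,\meas)$ has these properties: $l$ obeys the reverse triangle inequality, $l_+$ is continuous, $J^+(X)\cap J^-(Y)$ is compact for compact $X$ and $Y$, chronologically related points are joined by a continuous timelike maximizer, and $\meas$ is a Radon measure. A set $V$ is \emph{future timelike complete} (FTC) if $J^-(y)\cap V$ has compact closure in $V$ for every $y\in I^+(V)$.

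\begin{hypothesis}[Standing assumption]\label{Hyp:Synth}
The metric measure spacetime $(\mms,l,\meas)$ is proper, timelike $p$-essentially nonbranching, and satisfies $\TCD_p^e(k,N)$, where $0<p<1$ and $k\colon\mms\to\R$ is lower semicontinuous. The measure $\meas$ has full support. The set $V$ is Borel, achronal, and FTC, with $\meas[V]=0$.
\end{hypothesis}

On $I^+(V)$, the supremum $\tau_V(y):=\sup_{x\in V}l(x,y)$ is finite and attained. The function $\tau_V$ is lower semicontinuous there, and
\begin{align}\label{Eq:Steep}
\tau_V(z')\geq\tau_V(z)+l(z,z')\quad\textnormal{if }z\in I^+(V)\textnormal{ and }z\leq z'.
\end{align}
Along a maximizer from $V$ to $y$, the function $\tau_V$ equals proper time.

The curvature condition enters only through the following localization theorem, which extends \cite{cm} to variable $k$.

\begin{theorem}[Needle decomposition {\cite[Ex.~6.1, \S\S6.5, 6.6, 7.3.1]{bm}}]\label{Th:Loc}
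Assume Hypothesis~\ref{Hyp:Synth}. Up to an $\meas$-negligible set, $I^+(V)$ is a disjoint union of timelike maximizers $\gamma_\alpha\colon(0,s_\alpha)\to\mms$, $\alpha\in Q$, which emanate from $V$ and satisfy $\tau_V(\gamma_\alpha(t))=t$. There are a probability measure $\q$ on $Q$ and densities $h_\alpha$ such that every Borel function $\varphi\geq0$ obeys
\begin{align}\label{Eq:Disint}
\int_{I^+(V)}\varphi\d\meas=\int_Q\int_0^{s_\alpha}\varphi(\gamma_\alpha(t))\,h_\alpha(t)\d t\d\q(\alpha).
\end{align}
For $\q$-a.e.~$\alpha$, the function $h_\alpha$ is a positive $\CD(k\circ\gamma_\alpha,N)$ density on $(0,s_\alpha)$ which extends continuously to $0$.
\end{theorem}

The last property implies $u:=h_\alpha^{1/n}$ is locally semiconcave with $n\,u''+(k\circ\gamma_\alpha)\,u\leq0$ a.e. Thus, $h_\alpha$ is a needle. We denote its contraction by $\lambda_\alpha$. As $k$ is bounded from below near the footpoint of $\gamma_\alpha$, the limit $\lambda_\alpha(0+)\in[-\infty,\infty)$ exists by \eqref{Eq:Riccati}.

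\begin{remark}[Rays reach $V$]
In \cite[\S6]{bm}, branching points are removed from the rays. We recall why a.e.~ray still extends back to $V$. Otherwise, there are $s>0$ and a compact set $Z$ of positive measure all of whose rays start above the level $\tau_V=s$. Couple the uniform distribution of $Z$ to its footpoints. This chronological coupling is optimal by the criterion for cyclical monotonicity from \cite[\S6.4]{bm}, and its interpolants are absolutely continuous by \cite[\S3.4]{bm}. Close to $V$, however, they are concentrated on the negligible set of removed points.
\end{remark}

The surface measure $\hh$ is the image of $h_\alpha(0)\d\q(\alpha)$ under the footpoint map. Accordingly, we set
\begin{align*}
\hh[\Reach_T]:=\int_{\{s_\alpha\geq T\}}h_\alpha(0)\d\q(\alpha).
\end{align*}
We read mean curvature off the rays, in the spirit of Ketterer \cite{ketterer} and Braun \cite{braun}.

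\begin{definition}[Mean curvature bound]\label{Def:Mean}
The set $V$ has \emph{forward mean curvature at most $-\beta$} if $\lambda_\alpha(0+)\geq\beta$ for $\q$-a.e.~$\alpha\in Q$.
\end{definition}

For a smooth spacelike hypersurface, this means $H\leq-\beta$. In \cite[\S7.3.1]{bm}, rays are identified with their footpoints, and the bound is phrased as follows. The measure $\hh$ is Radon, $\q\ll\hh$, and every bounded, compactly supported Borel function $\phi\geq0$ on $V$ satisfies
\begin{align}\label{Eq:BMmean}
\liminf_{t\to0}\frac{2}{t^2}\Big[\meas[V_{t,\phi}]-t\int_V\phi\d\hh\Big]\leq-\beta\int_V\phi^2\d\hh,
\end{align}
where $V_{t,\phi}:=\{\gamma_\alpha(r):r\leq t\,\phi(\alpha)\}$.

\begin{lemma}[Compatibility]
The mean curvature bound of \cite{bm} implies that of Definition~\ref{Def:Mean}.
\end{lemma}

\begin{proof}
Otherwise, using $\q\ll\hh$ and inner regularity, we find $\beta'<\beta$, $t_0>0$, and a compact set $B\subset V$ with $\hh[B]>0$ such that $s_\alpha\geq t_0$ and $\lambda_\alpha\leq\beta'$ on $(0,t_0)$ for every $\alpha\in B$. Then $h_\alpha(r)\geq(1-\beta'r)\,h_\alpha(0)$ on $(0,t_0)$. By \eqref{Eq:Disint}, the left-hand side of \eqref{Eq:BMmean} for $\phi=1_B$ is at least $-\beta'\,\hh[B]$, a contradiction.
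\end{proof}

In the rest of this section, $V$ has forward mean curvature at most $-\beta<0$.

\subsection{Long rays}

\begin{proof}[Proof of Theorem~\ref{Th:Reach}]
Let $T<\infty$ and $s_\alpha\geq T$. Apply Corollary~\ref{Cor:Pointwise}(i) to the restriction of $h_\alpha$ to $(0,T)$ with $S=T$. Its conclusion fails, hence
\begin{align}\label{Eq:Raywise}
\Gamma\,\beta^{q-1}(\beta-n/T)^q\,h_\alpha(0)\leq\int_0^T(k_-\circ\gamma_\alpha)^q\,h_\alpha\d t.
\end{align}
Integrate this by \eqref{Eq:Disint}. The case $T=\infty$ follows in the limit.
\end{proof}

\begin{proposition}[The $L^1$-case]\label{Pr:L1}
Assume in addition $k\geq-n\,a^2$ for some $a>0$. Let $T>n/\beta$ and $\delta>0$. With $m:=\max\{n,1\}$ and $z:=aT\coth(a\delta)$,
\begin{align*}
\frac{1}{m\,z^{m-1}}\Big[\beta-\frac{n}{T}\Big]\,\hh[\Reach_{T+\delta}]\leq\int_{V^{0,T}}k_-\d\meas.
\end{align*}
Moreover, the constant $1/(m\,z^{m-1})$ is strictly larger than the one in \eqref{Eq:BM}.
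\end{proposition}

\begin{proof}
On a ray with $s_\alpha\geq T+\delta$, Riccati comparison gives $\lambda\leq n\,a\coth(a\delta)\leq\beta z$ on $(0,T)$. Given $n/\beta<S<T$, repeat the proof of Lemma~\ref{Le:Focusing} for $F:=\lambda^{m-1}(\lambda-\sigma)_+\,h$. Where $F>0$, we obtain
\begin{align*}
\frac{F'}{h}\geq\Big[\frac{m}{n}-1\Big]\lambda^m\,(\lambda-\sigma)-m\,\lambda^{m-1}k_-\geq-m\,(\beta z)^{m-1}k_-.
\end{align*}
Since $F$ vanishes immediately to the left of $S$, we get $(\beta-n/S)\,h(0)\leq m\,z^{m-1}\int_0^Tk_-\,h\d t$. Let $S\to T$ and integrate over the rays.

Finally, $\sinh(a(T+\delta))/\sinh(a\delta)=\cosh(aT)+\coth(a\delta)\sinh(aT)\geq1+z$, and Bernoulli's inequality gives $(1+z)^n>m\,z^{m-1}$.
\end{proof}

\subsection{Tubes}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Set $T:=\tau_V(y)$, $E:=E_\varepsilon(y)$, and $r:=l(\cdot,y)$. We may assume $T\geq n/\beta$. The set $E$ is open and contains the interior of a maximizer from $V$ to $y$. It is precompact since $V$ is FTC. Thus $0<\meas[E]<\infty$, and $k_-$ is bounded on $E$. By \eqref{Eq:Steep}, both $\tau_V$ and $r$ take values in $(0,T)$ on $E$. Write
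\begin{align*}
\varkappa:=\Big[\frac{1}{\meas[E]}\int_Ek_-^q\d\meas\Big]^{1/q}.
\end{align*}

\emph{Rays from $V$.} If $z\in E$ and $z'$ precedes $z$ on a ray $\gamma_\alpha$, then
\begin{align*}
\tau_V(z')+r(z')\geq\tau_V(z')+l(z',z)+r(z)=\tau_V(z)+r(z).
\end{align*}
Hence $z'\in E$. Consequently, $\gamma_\alpha^{-1}(E)$ is empty or an interval $(0,L_\alpha)$ with $L_\alpha\leq T$. Apply \eqref{Eq:Bary2} on this interval and integrate by \eqref{Eq:Disint}. H\"older's inequality with respect to $\q$ yields
\begin{align}\label{Eq:Mean1}
\frac{1}{\meas[E]}\int_E\tau_V\d\meas\leq\frac{n}{\beta\,(N+1)}+C\,T^3\varkappa.
\end{align}

\emph{Rays to $y$.} The assumptions on the space are invariant under time reversal, and $\meas$ has no atoms \cite[\S\S3.3, 5.4]{bm}. Therefore, Theorem~\ref{Th:Loc} applies to the set $\{y\}$ in the reversed space. It decomposes $I^-(y)$ into rays parametrized by $r$ whose densities are needles. If $z\in E$ and $z'$ lies between $z$ and $y$ on such a ray, then \eqref{Eq:Steep} gives
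\begin{align*}
\tau_V(z')+r(z')\geq\tau_V(z)+l(z,z')+r(z')=\tau_V(z)+r(z).
\end{align*}
Thus $E$ again meets each ray in an initial interval of length at most $T$. As above, \eqref{Eq:Bary1} yields
\begin{align}\label{Eq:Mean2}
\frac{1}{\meas[E]}\int_Er\d\meas\leq\frac{N\,T}{N+1}+C\,T^3\varkappa.
\end{align}

Since $\tau_V+r>T-\varepsilon$ on $E$, adding \eqref{Eq:Mean1} and \eqref{Eq:Mean2} gives
\begin{align*}
T-\varepsilon\leq\frac{n/\beta+N\,T}{N+1}+2\,C\,T^3\varkappa.
\end{align*}
Multiplying by $N+1$ proves \eqref{Eq:Main}.
\end{proof}

\begin{corollary}[Uniform bound on proper time]\label{Cor:Sing}
Let $C$ be as in Theorem~\ref{Th:Main}. Given $T>n/\beta$, set
\begin{align*}
\varepsilon:=\frac{T-n/\beta}{2N+2},\qquad c:=\Big[\frac{T-n/\beta}{2\,C\,T^3}\Big]^q.
\end{align*}
Then $\tau_V<T$ on $I^+(V)$ under either of the following conditions.
\begin{enumerate}
\item The mean of $k_-^q$ over $E_\varepsilon(y)$ is less than $c$ whenever $\tau_V(y)=T$.
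\item We have $\int_{V^{0,T}}k_-^q\d\meas<c\,v$, where
\begin{align*}
v:=\inf\{\meas[I^+(V)\cap I^-(z)]:\tau_V(z)=\varepsilon\}.
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
If $\tau_V\geq T$ somewhere, following a maximizer from $V$ gives a point $y$ with $\tau_V(y)=T$. Under (i), this contradicts \eqref{Eq:Main}. Let $z$ be the point on this maximizer with $\tau_V(z)=\varepsilon$. By the reverse triangle inequality,
\begin{align*}
I^+(V)\cap I^-(z)\subset E_\varepsilon(y)\subset V^{0,T}.
\end{align*}
Hence (ii) implies (i).
\end{proof}

The number $v$ only involves the collar $V^{0,\varepsilon}$. It is positive if $\{\tau_V=\varepsilon\}$ is compact, since the measure in its definition is positive and lower semicontinuous in $z$.

\section{Smooth spacetimes}\label{Sec:Smooth}

We now work in the smooth setting from the introduction, with signature $+,-,\dots,-$ and $N\geq3$. Let $\nu$ be the future unit normal of $V$, so $g_V=-g$ on $TV$ and $A(X,X')=g_V(\mathrm{D}_X\nu,X')$, where $\mathrm{D}$ is the connection of $g$. The symbols $\nabla$, $\Hess$, $\Div$, and $\vert\cdot\vert$ refer to $g_V$.

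\subsection{An elliptic inequality on the initial slice}
Fix finitely many points $y_j\in I^+(V)$. Set $l_j:=l_+(\cdot,y_j)$ and, on $V$,
\begin{align*}
f:=\max_jl_j,\qquad U:=\{f>0\},\qquad w:=\sqrt{1+\vert\nabla f\vert^2}.
\end{align*}
As $V$ is a Cauchy hypersurface, $f$ is continuous with compact support. We use two standard facts. First, $l_j$ is locally semiconvex on $I^-(y_j)$ \cite[Prop.~3.1]{agh}; hence $f$ is locally semiconvex on $U$. Second, $l_j$ is smooth near every $x\in I^-(y_j)$ which is joined to $y_j$ by a unique maximizer along which $x$ and $y_j$ are not conjugate \cite[Ch.~9]{bee}.

\begin{proposition}[Jang-type inequality]\label{Pr:Jang}
There is a measurable function $\lambda$ on $U$, locally essentially bounded from above, such that
\begin{align}\label{Eq:Cost}
\Gamma\int_U\lambda^{q-1}(\lambda-n/f)_+^q\,w\d\hh\leq\int_{I^+(V)\cap\bigcup_jI^-(y_j)}k_-^q\d\meas,
\end{align}
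and every Lipschitz function $\phi\geq0$ with compact support in $U$ satisfies
\begin{align}\label{Eq:Jang}
\int_U\Big[\frac{g_V(\nabla\phi,\nabla f)}{w}+\phi\,\Big(\frac{A(\nabla f,\nabla f)}{w^2}-H\Big)\Big]\d\hh\leq\int_U\phi\,\frac{\lambda}{w}\d\hh.
\end{align}
\end{proposition}

\begin{proof}
\emph{Definition of $\lambda$.} A maximizer from $x\in V$ to $y_j$ with initial unit velocity $Y$ provides a smooth lower support function of $l_j$ at $x$ with differential $-g(Y,\cdot)$. Since $Y$ is determined by its component tangent to $V$, the maximizer is unique wherever $l_j\vert_V$ is differentiable. Next, consider the smooth map sending a past unit vector at $y_j$ to the point where its geodesic crosses $V$. Points of $V$ conjugate to $y_j$ are critical values of this map, hence negligible by Sard's theorem. Thus $l_j$ is smooth near a.e.~point of $V\cap I^-(y_j)$.

Given $x\in U$, let $j$ be the least index with $l_j(x)=f(x)$. For a.e.~$x$, the function $l_j$ is smooth near $x$ and $f$ is twice differentiable at $x$. We discard all other points. At $x$ we then have $\nabla f=\nabla l_j$ and $\Hess f\geq\Hess l_j$. Let $Y$ be the future unit geodesic vector field with $\mathrm{d}l_j=-g(Y,\cdot)$. At $x$, it equals $w\,\nu+\nabla f$. We set $\lambda(x):=-\Div_gY(x)$.

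\emph{Proof of \eqref{Eq:Cost}.} Let $\gamma_x(t):=\exp_x(t\,Y(x))$ for $0\leq t<f(x)$. We claim $(x,t)\mapsto\gamma_x(t)$ is injective. The reverse triangle inequality gives $\max_jl_j(\gamma_x(t))=f(x)-t$. If $\gamma_x(t)=\gamma_{x'}(t')$, following $\gamma_x$ up to this point and $\gamma_{x'}$ afterwards thus produces a curve of length $f(x)$ from $x$ to one of the $y_j$. It is maximizing, hence unbroken. Since a geodesic meets $V$ only once, $(x,t)=(x',t')$.

The flow of $Y$ pulls $\meas$ back to $h_x(t)\d t\d\hh(x)$, where $h_x(0)=g(Y,\nu)=w(x)$ and $(\log h_x)'=\Div_gY$. By Raychaudhuri's equation, $h_x$ is a needle on $(0,f(x))$ with initial contraction $\lambda(x)$. If $\lambda(x)>n/f(x)$, Corollary~\ref{Cor:Pointwise}(i) yields \eqref{Eq:Raywise} for $h_x$, with $\beta=\lambda(x)$ and $T=f(x)$. Integration over $x$ and the area formula give \eqref{Eq:Cost}.

\emph{Proof of \eqref{Eq:Jang}.} First assume $f=l_j$ near $x$. Since $\mathrm{D}_YY=0$, the divergence of $Y$ is the trace of $X\mapsto\pi(\mathrm{D}_XY)$ on $T_xV$, where $\pi$ is the projection onto $T_xV$ along $Y$. We have $\pi(\nu)=-\nabla f/w$ and
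\begin{align*}
\mathrm{D}_XY=w\,\mathrm{D}_X\nu+\nabla_X\nabla f+\big[Xw+A(X,\nabla f)\big]\,\nu.
\end{align*}
Taking the trace and dividing by $w$,
\begin{align}\label{Eq:Identity}
-\frac{\lambda}{w}=\Div\frac{\nabla f}{w}+H-\frac{A(\nabla f,\nabla f)}{w^2}.
\end{align}
The right-hand side is the operator from Jang's equation \cite{jang}. Semiconvexity of the $l_j$ shows $\lambda$ is locally bounded from above. Moreover, the operator is nondecreasing in $\Hess f$. For general $f$, \eqref{Eq:Identity} therefore holds a.e.~with ``$\leq$'', where the divergence is computed from the pointwise Hessian.

It remains to check that this pointwise divergence obeys
\begin{align*}
\int_U\phi\Div\frac{\nabla f}{w}\d\hh\leq-\int_U\frac{g_V(\nabla\phi,\nabla f)}{w}\d\hh.
\end{align*}
By a partition of unity, we may work in a chart. The mollifications of $f$ have bounded gradients and Hessians bounded from below, and both converge a.e.~to those of $f$. For each mollification, equality holds above. Fatou's lemma gives the claim.
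\end{proof}

\subsection{Lifespans}

\begin{lemma}[An elementary inequality]\label{Le:Elementary}
Let $0<\sigma<\beta$ and $G(\lambda):=\lambda^{q-1}(\lambda-\sigma)_+^q$. Assume $m:=q+(q-1)(1-\sigma/\beta)\geq2$. Then for every $\lambda\in\R$ and every $w\geq1$,
\begin{align*}
\frac{w\,G(\lambda)}{G(\beta)}\geq1+\frac{m}{\beta-\sigma}\Big[\frac{\lambda}{w}-\frac{\beta}{2}\,(1+w^{-2})\Big].
\end{align*}
\end{lemma}

\begin{proof}
Set $t:=(\lambda-\sigma)_+/(\beta-\sigma)$. If $t>0$, the weighted inequality of arithmetic and geometric means gives $\lambda\geq\beta\,t^{1-\sigma/\beta}$. In any case, $G(\lambda)\geq G(\beta)\,t^m$. Since $\lambda\leq\sigma+(\beta-\sigma)\,t$ and $2/w\leq1+w^{-2}$, the right-hand side of the claim is at most $1+m\,[t/w-(1+w^{-2})/2]$. It thus suffices to show
\begin{align*}
\frac{t}{w}\leq\frac{1}{m}\,w\,t^m+\Big[\frac12-\frac1m\Big]+\frac12\,w^{-2}.
\end{align*}
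The right-hand side is an arithmetic mean of $w\,t^m$, $1$, and $w^{-2}$. The corresponding geometric mean is $t\,w^{1/m-1}\geq t/w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Life}]
The set $\{\ell\geq T\}$ is contained in $\{\ell>T'\}$ for every $T'<T$. Hence it suffices to bound the area of a compact subset $B$ of the open set $V\cap\{\ell>T\}$, where $T<\infty$. By compactness, we can choose the $y_j$ such that $f>T$ on $B$. For small $\rho>0$, the function $\phi:=\min\{1,(f-T)_+/\rho\}$ equals $1$ on $B$. It is admissible in \eqref{Eq:Jang} and obeys $g_V(\nabla\phi,\nabla f)\geq0$.

Let $P$ be a hyperplane orthogonal to $\nabla f$. Since $\vert\nabla f\vert^2/w^2=1-w^{-2}$,
\begin{align*}
\frac{A(\nabla f,\nabla f)}{w^2}-H=-w^{-2}H-(1-w^{-2})\tr_PA\geq\frac{\beta}{2}\,(1+w^{-2}).
\end{align*}
Thus \eqref{Eq:Jang} yields
\begin{align*}
\int_U\phi\,\Big[\frac{\lambda}{w}-\frac{\beta}{2}\,(1+w^{-2})\Big]\d\hh\geq0.
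\end{align*}
We integrate Lemma~\ref{Le:Elementary} with $\sigma=n/T$ against $\phi\,\hh$; note $m\geq q>2$. Since $n/f\leq\sigma$ on $\{\phi>0\}$, \eqref{Eq:Cost} then gives
\begin{align*}
\Gamma\,G(\beta)\,\hh[B]\leq\Gamma\int_U\phi\,w\,G(\lambda)\d\hh\leq\int_{I^+(V)}k_-^q\d\meas.
\end{align*}
For the last statement, observe future timelike completeness implies $\ell\equiv\infty$.
\end{proof}

\begin{remark}[Dimension three]
The proof only needs $m\geq2$. Hence Theorem~\ref{Th:Life} also holds for $N=3$ if $q\geq2$, or if $q>3/2$ and $T=\infty$.
\end{remark}

\subsection{Constants depending only on the initial data}

\begin{proof}[Proof of Theorem~\ref{Th:Data}]
Here, $C$ denotes constants with the stated dependence. Set $T_0:=n/\beta$ and fix $a>0$ with $A\geq-a\,g_V$. Let $y$ satisfy $\mu:=\tau_V(y)-T_0\in(0,T_0]$. It suffices to prove $\mu\leq C\kappa$ for small $\kappa$. Indeed, if $C\varepsilon_0<T_0$, this excludes points with $\tau_V=2T_0$, and then also points with $\tau_V>2T_0$ by following a maximizer.

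Apply Proposition~\ref{Pr:Jang} to the single point $y$, so that $\max f=T_0+\mu$. Set $\psi:=(\lambda-n/f)_+$ on $U$ and $\psi:=0$ elsewhere. On $\{\psi>0\}$ we have $\lambda\geq\max\{\psi,\beta/2\}$. With norms taken in $L^r(V,\hh)$, \eqref{Eq:Cost} implies
\begin{align}\label{Eq:Psi}
\Vert\psi\Vert_q\leq C\kappa,\qquad\Vert\psi\Vert_{2q-1}\leq C\kappa^{q/(2q-1)}.
\end{align}

We run a De Giorgi--Stampacchia iteration. Given $t\geq T_0$, set $v:=(f-t)_+$ and $\omega(t):=\hh[\{f>t\}]$. We test \eqref{Eq:Jang} with $\phi:=(\rme^{av}-1)/a$. Then $v\leq\phi\leq Cv$ and $\nabla\phi=(1+a\phi)\nabla v$. The summand $a\phi\,\vert\nabla v\vert^2/w$ absorbs the term containing $A$. Moreover, $\lambda/w\leq n/f+\psi$, and $\beta-n/f\geq\beta\,v/(2T_0)$ on $\{v>0\}$. Therefore,
\begin{align}\label{Eq:Energy}
D:=\int_V\Big[\frac{\vert\nabla v\vert^2}{w}+v^2\Big]\d\hh\leq C\int_Vv\,\psi\d\hh,
\end{align}
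where the first summand is read as zero outside $\{v>0\}$.

Let $s:=2n/(n-1)$. We apply the $L^1$-Sobolev inequality of $V$ to $v^2$. On $\{v>0\}$, we have $w\leq\sqrt2$ where $\vert\nabla v\vert\leq1$, and $\vert\nabla v\vert\leq\sqrt2\,\vert\nabla v\vert^2/w$ elsewhere. Since $v\leq\mu$,
\begin{align}\label{Eq:Sobolev}
\Vert v\Vert_s^2\leq C\int_V\big[v\,\vert\nabla v\vert+v^2\big]\d\hh\leq C\,\Vert v\Vert_2\,D^{1/2}+C\mu\,D.
\end{align}
By H\"older's inequality, \eqref{Eq:Energy}, and the identity $1-1/s=1/s+1/n$,
\begin{align*}
\Vert v\Vert_2\leq\Vert v\Vert_s\,\omega(t)^{1/(2n)},\qquad D\leq C\,\Vert v\Vert_s\,\Vert\psi\Vert_r\,\omega(t)^{1/s+1/n-1/r}
\end{align*}
for $r\in\{q,2q-1\}$. We use $r=q$ if the first term on the right of \eqref{Eq:Sobolev} is the larger one, and $r=2q-1$ otherwise. This gives
\begin{align*}
\Vert v\Vert_s\leq C\,\Vert\psi\Vert_q\,\omega(t)^{1/s+2/n-1/q}+C\mu\,\Vert\psi\Vert_{2q-1}\,\omega(t)^{1/s+1/n-1/(2q-1)}.
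\end{align*}
Because $q>N/2$, the number $\rho:=\min\{2/n-1/q,\,1/n-1/(2q-1)\}$ is positive. Set $B:=\Vert\psi\Vert_q+\mu\,\Vert\psi\Vert_{2q-1}$. As $\omega\leq\hh[V]$, all $t'>t\geq T_0$ satisfy
\begin{align*}
(t'-t)^s\,\omega(t')\leq\Vert v\Vert_s^s\leq(CB)^s\,\omega(t)^{1+s\rho}.
\end{align*}
By Stampacchia's lemma \cite[Ch.~II, Lem.~B.1]{ks}, a nonincreasing function with this property vanishes at $T_0+C'B\,\omega(T_0)^\rho$, where $C'$ depends only on $C$, $s$, and $\rho$. Since $f$ is continuous, $\mu\leq CB$. With \eqref{Eq:Psi},
\begin{align*}
\mu\leq C\kappa+C\mu\,\kappa^{q/(2q-1)}.
\end{align*}
For small $\kappa$, the last term is absorbed by the left-hand side.
\end{proof}

\section{Examples}\label{Sec:Examples}

The four examples below prove Theorem~\ref{Th:Optimal}. In each of them $k$ is continuous, so they also satisfy Hypothesis~\ref{Hyp:Synth} by \cite[\S4.1]{bm}.

\subsection{Closed Robertson--Walker spacetimes}
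Let $N\geq3$ be an integer. Consider $g=\mathrm{d}t^2-a(t)^2g_{\mathbf{S}^n}$, where $\mathbf{S}^n$ is the unit sphere. The slice $V:=\{t=0\}$ is an umbilic Cauchy hypersurface with $\tau_V=t$. If $v^\top$ denotes the spatial part of a vector $v$,
\begin{align*}
\Ric(v,v)=-n\,\frac{a''}{a}\,g(v,v)+(n-1)\,\frac{1+a'^2-a\,a''}{a^2}\,\vert v^\top\vert^2.
\end{align*}
If $a\,a''\leq1$, we may thus take $k=-n\,a''/a$. With $h:=(a/a(0))^n$ and $\lambda:=-n\,a'/a$, equality holds in \eqref{Eq:Riccati}. If $a$ is defined and bounded away from zero on $[0,\infty)$, the spacetime is future causally geodesically complete and all normal geodesics maximize forever.

\begin{example}[The constant $\Gamma$]
Let
\begin{align*}
c:=\frac{q\,(2q-N)}{n\,(2q-1)(q-1)},\qquad\lambda(t):=\frac{\beta}{1-(1/n-c)\,\beta\,t}
\end{align*}
on the maximal interval $[0,t_*)$, where $t_*\leq\infty$. Then $k=-c\,\lambda^2$, and $F:=\lambda^{2q-1}h$ satisfies
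\begin{align*}
F'=-\frac{2q-N}{n\,(q-1)}\,\lambda\,F=-\frac{k_-^q\,h}{\Gamma}.
\end{align*}
Since $\int_0^{t_*}\lambda\d t=\infty$, we have $F(t)\to0$ as $t\to t_*$.

Given $t_1<t_*$, cut off $\lambda$ smoothly to zero on an interval $[t_1,t_1+\eta/\lambda(t_1)]$. Here $\eta=\eta(N,q)$ is so small that $\lambda\leq2\lambda(t_1)$ on this interval. There, the new functions obey $k_-\leq C\lambda(t_1)^2$ and $h\leq h(t_1)$, and afterwards $a$ is constant. We choose $a(0)$ so small that $a\,a''\leq1$. The resulting spacetime is future complete, has $H=-\beta$, and satisfies
\begin{align*}
\hh[V]^{-1}\int_{I^+(V)}k_-^q\d\meas\leq\Gamma\,\beta^{2q-1}+C\,F(t_1).
\end{align*}
Sending $t_1\to t_*$ shows $\Gamma$ is optimal in Theorems \ref{Th:Reach} and \ref{Th:Life}.
\end{example}

\begin{example}[The linear rate]
Fix a nonzero smooth function $\chi\geq0$ supported in $(0,1/2)$. For small $\delta>0$, let $a''=\delta\,\chi\,a$ with $a(0)=1$ and $a'(0)=-1$, up to the first zero of $a$. The initial data do not depend on $\delta$, and $\beta=n$. We have $a\geq1-t$, $a'\geq-1$, and
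\begin{align*}
a(1)=\delta\int_0^1(1-t)\,\chi\,a\d t\geq c\,\delta
\end{align*}
for some $c>0$. Thus $\sup\tau_V\geq n/\beta+c\,\delta$. On the other hand, $k_-\leq C\delta$ everywhere and $\Vert k_-\Vert_{L^q}\leq C\delta$. This completes the proof of Theorem~\ref{Th:Optimal}(i).
\end{example}

\begin{example}[Exponents $q\leq N/2$]
This is a Lorentzian version of the thin necks known from Riemannian geometry, cf.~\cite{gallot,aubry}. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ precisely on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. For large $L$, solve
\begin{align*}
a'=-\chi(L^{-1}\log a),\qquad a(0)=1.
\end{align*}
Then $a=1-t$ for $t\leq1-\rme^{-L}$, and $a>\rme^{-2L}$ for all times. Moreover, $a\,a''=\chi\chi'/L\leq1$. The substitution $s=L^{-1}\log a$ gives
\begin{align*}
\hh[V]^{-1}\int_{I^+(V)}k_-^q\d\meas=n^q\,L^{1-q}\int_{-2}^{-1}\chi^{q-1}\,(\chi')^q\,\rme^{(N-2q)Ls}\d s.
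\end{align*}
For $1\leq q\leq N/2$, this tends to zero as $L\to\infty$, since $q>1$ or $N>2q$. These spacetimes are future complete with $H=-n$, so Theorems \ref{Th:Reach}, \ref{Th:Data}, and \ref{Th:Life} fail. So does Corollary~\ref{Cor:Sing}(ii) with $T=2$, because $v>0$ does not depend on $L$; hence Theorem~\ref{Th:Main} fails too. This shows Theorem~\ref{Th:Optimal}(ii).
\end{example}

\subsection{Complete spacetimes with little curvature per unit area}

\begin{example}[One inflating patch]
We construct a long contracting cylinder which is flat outside a single patch. The patch inflates so strongly that its future overtakes the collapse.

Let $\varphi$ be smooth and nondecreasing, with $\varphi=0$ on $(-\infty,1]$ and $\varphi=1$ precisely on $[2,\infty)$. Given $L\geq2$, set $c:=1-\rme^{-L}$ and
\begin{align*}
\vartheta(u,v):=-\log\big(1-c\,\varphi(u)\,\varphi(v)\big).
\end{align*}
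On the cylinder $\R\times(\R/L\Z)$ with coordinates $(\eta,x)$, write $u:=\eta-x$ and $v:=\eta+x$. Define $g:=\rme^{2\omega}(\mathrm{d}\eta^2-\mathrm{d}x^2)$, where
\begin{align*}
\omega:=-\eta+\sum_{j\in\Z}\vartheta(u+jL,\,v-jL).
\end{align*}
The $j$-th summand is nonnegative. It vanishes unless $\vert x-jL\vert<\eta-1$, and it equals $L$ if $\vert x-jL\vert\leq\eta-2$. In particular, the sum is locally finite. The Cauchy hypersurface $V:=\{\eta=0\}$ has length $L$ and $H=-1$.

\emph{Curvature.} We have $\Ric=k\,g$ with $k=-4\,\rme^{-2\omega}\,\partial_u\partial_v\omega$. Since
\begin{align*}
\partial_u\partial_v\vartheta=c\,\varphi'(u)\,\varphi'(v)\,\rme^{2\vartheta},
\end{align*}
the function $k$ is supported in the image $R$ of the square $\{1\leq u,v\leq2\}$. On this square, only the summand $j=0$ is present, whence
\begin{align*}
k=-4\,c\,\rme^{2\eta}\,\varphi'(u)\,\varphi'(v),\qquad\mathrm{d}\meas=\frac{\rme^{-2\eta}\d u\d v}{2\,(1-c\,\varphi(u)\,\varphi(v))^2}.
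\end{align*}
Thus $k\geq K$ for some $K<0$ independent of $L$. The squared bracket is at least $(1-\varphi(u))(1-\varphi(v))$. Moreover, $(\varphi')^2\leq C\,(1-\varphi)$, as $1-\varphi$ is nonnegative with bounded second derivative. For every $q>1$, we obtain
\begin{align*}
\int_\mms k_-^q\d\meas\leq C\,\Big[\int_1^2\frac{(\varphi')^q}{1-\varphi}\d u\Big]^2\leq C\,\Big[\int_0^1(1-r)^{(q-3)/2}\d r\Big]^2<\infty,
\end{align*}
uniformly in $L$. Normal geodesics which reach $R$ start in $\{\vert x\vert\leq2\}$, and their Jacobians are at most $\rme^{\sqrt{-K}\,t}$. Hence $\int_{V^{0,T}}k_-\d\meas$ is bounded uniformly in $L$ for every $T<\infty$.

\emph{Completeness.} For $\eta\geq2$, at least $2(\eta-2)/L-1$ summands equal $L$. Therefore,
\begin{align*}
\omega\geq\eta-4-L\geq-2-L.
\end{align*}
On the half plane $\{\eta>2\}$ in the universal cover, $\partial_u\partial_v\omega=0$, so $\omega=\omega_1(u)+\omega_2(v)$. By the preceding bound, $\omega_1$ and $\omega_2$ are bounded from below near $+\infty$. Let $\bar u$ and $\bar v$ be primitives of $\rme^{2\omega_1}$ and $\rme^{2\omega_2}$. Then $g=\mathrm{d}\bar u\d\bar v$, and $\bar u$ and $\bar v$ tend to infinity with $u$ and $v$, respectively. The half plane is thus isometric to a subset of the Minkowski plane which contains its own causal future. Every future inextendible causal geodesic enters $\{\eta>2\}$, and hence is future complete.

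\emph{Higher dimensions.} For $N\geq4$, take the product with a round sphere of dimension $N-2$ and radius $\rho$. Let $\bar g$ be the product metric, and let $\zeta_2$ be the spherical component of a vector $\zeta$. Then
\begin{align*}
\Ric(\zeta,\zeta)=k\,\bar g(\zeta,\zeta)+\big[k+(N-3)\,\rho^{-2}\big]\,\vert\zeta_2\vert^2\geq k\,\bar g(\zeta,\zeta)
\end{align*}
once $\rho^2\leq(N-3)/\vert K\vert$. The product is globally hyperbolic and future complete, and its initial slice has principal curvatures $-1,0,\dots,0$. Sending $L\to\infty$ proves Theorem~\ref{Th:Optimal}(iii). In particular, for any given $T>N-1$ and $\delta>0$, these complete spacetimes satisfy \eqref{Eq:BM} with $\beta=1$ once $L$ is large.
\end{example}

\end{document}
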